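\documentclass[fleqn]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dto}{\overset{\mathcal{D}}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}

\title{A Short Proof of the Null Limits of Fully Functional Weighted Tests\\ for Abrupt and Gradual Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
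\maketitle

\begin{abstract}
A gradual change in the mean of a functional time series can be detected by correlating the centered observations with the shifts of a weight function. Kirch, Ranošová and Wendler (2026) found the null limits of the resulting statistics, with and without a regularized covariance weighting. Their proof couples finitely many principal components with Wiener processes and controls the remaining components by a maximal inequality. We show that neither step is needed. Summation by parts, carried out in the Hilbert space itself, turns the weighted sums into Riemann--Stieltjes sums of the partial sum process, and the limits follow from one deterministic estimate and the continuous mapping theorem. The same argument covers abrupt changes and the statistic based on principal components. It also removes two hypotheses: the H\"older continuity of the weight function and the summability of the autocovariances.
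\end{abstract}

\section{Introduction}\label{sec_intro}

Tests for a change in the mean of a sequence of curves have been developed along two lines. One projects the curves onto a few principal components, see \citet{berkes2009} for independent and \citet{aston2012} for dependent data. The other measures cumulative sums (CUSUM) in the norm of the function space, see \citet{sharipov2016} and \citet{aue2018}. \citet{krw2026} connect the two by weighting the functional CUSUM with a regularized inverse of the long-run covariance operator. Related ridge statistics for abrupt changes have since been studied by \citet{zhao2026}.

For real-valued data, tests tailored to a mean that drifts rather than jumps were investigated by \citet{hs2000,hs2002}. \citet{krw2026} carry these tests over to functional data. The null limit of the resulting fully functional statistics, their Theorem~3.1, is the main subject of this note. We are not aware of a proof other than theirs.

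Throughout, the observations are
\begin{equation*}
X_i=\mu_i+\varepsilon_i,\qquad i=1,\ldots,n,
\end{equation*}
with deterministic means $\mu_i$ and random errors $\varepsilon_i$ in a real separable Hilbert space $\HH$, for example an $L^2$-space. The null hypothesis is $H_0:\mu_1=\ldots=\mu_n$. The statistics are designed for alternatives of the form
\begin{equation}\label{eq_alt}
\mu_i=\mu+h\Big(\frac in-\theta\Big)\,\Delta,
\end{equation}
where $\mu,\Delta\in\HH$ and $\theta\in(0,1)$ are unknown and $h(x)=0$ for $x\le0$. The choice $h(x)=\indi[x>0]$ describes an abrupt change, while $h(x)=x_+^\alpha$, $\alpha>0$, describes a gradual one.

\paragraph*{Contributions and Outline:}
We give one short proof of the three null limit theorems of \citet{krw2026}, under weaker assumptions. Section~\ref{sec_abrupt} states the result for abrupt changes (Theorem~\ref{thm_abrupt}) and Section~\ref{ssec_gradual} those for gradual changes (Theorems~\ref{thm_main} and~\ref{thm_pca}); the theorem numbers agree with theirs. In Section~\ref{ssec_comparison}, we compare the two proofs and say where the ingredients come from. Appendix~\ref{app_ass} relates our assumptions to the original ones. Appendix~\ref{app_proofs} contains the complete proof, which uses no result of that paper. We do not revisit the behavior under alternatives.

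\section{Weighted Tests for Abrupt Changes}\label{sec_abrupt}

\subsection{Test Statistic}

Let $\hat C$ be a compact self-adjoint estimator of the long-run covariance operator, with largest eigenvalue $\hat\lambda_1=\sup_{\|x\|=1}\langle\hat Cx,x\rangle$, and let $\bar X_n$ be the sample mean. The weighted functional statistic of \citet{krw2026} is
\begin{equation*}
T_{n,\mathrm{WF}}(\hat C)=\max_{1\le k<n}\Big\|(\hat C+\hat\lambda_1\Id)^{-1/2}\frac1{\sqrt n}\sum_{i=1}^k(X_i-\bar X_n)\Big\|.
\end{equation*}
Here and below, a statistic may be given any value on the event where an inverse or a square root in its definition does not exist. Under our assumptions, the probability of this event tends to zero.

\subsection{Null Asymptotics}

Write $D^{\HH}[0,1]$ for the space of $\HH$-valued c\`adl\`ag functions with the Skorokhod topology. Operators are measured in the operator norm, and $(v\otimes w)x=\langle v,x\rangle w$. A Brownian motion in $\HH$ with covariance operator $C$ is a centered Gaussian process $W$ with continuous paths and
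\begin{equation}\label{eq_bm}
\E\langle W(s),u\rangle\langle W(t),v\rangle=(s\wedge t)\,\langle Cu,v\rangle,\qquad s,t\in[0,1],\quad u,v\in\HH.
\end{equation}
The operator $C$ is non-negative and of trace class. We fix an orthonormal basis $\{v_p\}$ of $\HH$ with $Cv_p=\lambda_pv_p$, where $\lambda_1=\|C\|$ is the largest eigenvalue.

\begin{ass}\label{ass_fclt}
The process $W_n(t)=n^{-1/2}\sum_{i=1}^{\lfloor nt\rfloor}\varepsilon_i$, $t\in[0,1]$, converges weakly in $D^{\HH}[0,1]$ to a Brownian motion $W$ with covariance operator $C\neq0$.
\end{ass}

\begin{ass}\label{ass_cov}
The estimator satisfies $\|\hat C-C\|=o_P(1)$.
\end{ass}

Both assumptions are also made by \citet{krw2026}. In all statements below, $B_1,B_2,\ldots$ are independent standard Brownian bridges and $n\to\infty$.

\begin{thm}\label{thm_abrupt}
If $H_0$ and Assumptions~\ref{ass_fclt} and~\ref{ass_cov} hold, then
\begin{equation*}
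T^2_{n,\mathrm{WF}}(\hat C)\dto\sup_{0\le t\le1}\sum_{p\ge1}\frac{\lambda_p}{\lambda_1+\lambda_p}B_p^2(t).
\end{equation*}
\end{thm}

This theorem needs no separate argument, because the class of weight functions in the next section contains $\indi[x>0]$.

\section{Gradual Changes}\label{sec_gradual}

\subsection{Test Statistics and Null Asymptotics}\label{ssec_gradual}

\begin{ass}\label{ass_h}
The function $h:[-1,1]\to\R$ vanishes on $[-1,0]$, and its total variation $\TV(h)$ is finite.
\end{ass}

The tests against \eqref{eq_alt} are built from the weighted sums
\begin{equation*}
U_n(k)=\frac1{\sqrt n}\sum_{i=1}^nh\Big(\frac{i-k}n\Big)(X_i-\bar X_n),\qquad 1\le k<n.
\end{equation*}
The fully functional and the weighted functional statistic are
\begin{equation*}
T_{n,\mathrm{FF}}(h)=\max_{1\le k<n}\|U_n(k)\|,\qquad
T_{n,\mathrm{WF}}(h;\hat C)=\max_{1\le k<n}\big\|(\hat C+\hat\lambda_1\Id)^{-1/2}U_n(k)\big\|.
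\end{equation*}
Their limits involve the pathwise Riemann--Stieltjes integrals
\begin{equation*}
G_p(t)=\int_0^{1-t}B_p(1-t-y)\,dh(y),\qquad 0\le t\le1.
\end{equation*}

\begin{thm}\label{thm_main}
Suppose that $H_0$ and Assumptions~\ref{ass_fclt} and~\ref{ass_h} hold.
\begin{enumerate}[(a)]
\item The fully functional statistic satisfies
\begin{equation*}
T_{n,\mathrm{FF}}(h)\dto\sup_{0<t<1}\sqrt{\sum_{p\ge1}\lambda_pG_p^2(t)}.
\end{equation*}
\item If Assumption~\ref{ass_cov} holds as well, then
\begin{equation*}
T_{n,\mathrm{WF}}(h;\hat C)\dto\sup_{0<t<1}\sqrt{\sum_{p\ge1}\frac{\lambda_p}{\lambda_1+\lambda_p}G_p^2(t)}.
\end{equation*}
\end{enumerate}
\end{thm}

For the dimension reduction approach, let $\hat\lambda_1,\ldots,\hat\lambda_d$ be the $d$ largest eigenvalues of $\hat C$, with orthonormal eigenvectors $\hat v_1,\ldots,\hat v_d$, and put
\begin{equation*}
T^2_{n,\mathrm{PC}}(h;\hat C)=\max_{1\le k<n}\sum_{p=1}^d\hat\lambda_p^{-1}\langle U_n(k),\hat v_p\rangle^2.
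\end{equation*}

\begin{thm}\label{thm_pca}
Suppose that $H_0$ and Assumptions~\ref{ass_fclt} and~\ref{ass_h} hold. For $p=1,\ldots,d$, let $\lambda_p>0$, $\hat\lambda_p-\lambda_p=o_P(1)$ and $\|\hat v_p-s_pv_p\|=o_P(1)$ with random signs $s_p=s_{p,n}\in\{-1,1\}$. Then
\begin{equation*}
T_{n,\mathrm{PC}}(h;\hat C)\dto\sup_{0\le t\le1}\sqrt{\sum_{p=1}^dG_p^2(t)}.
\end{equation*}
\end{thm}

The square of each statistic has the form
\begin{equation*}
M_n(Q)=\max_{1\le k<n}\langle QU_n(k),U_n(k)\rangle
\end{equation*}
for a possibly random operator $Q$. All three theorems are therefore instances of the following statement.

\begin{prop}\label{prop_Q}
Suppose that $H_0$ and Assumptions~\ref{ass_fclt} and~\ref{ass_h} hold. Let $Q$ be a deterministic bounded operator with $Qv_p=q_pv_p$ for all $p$, and let $\hat Q=\hat Q_n$ be random bounded operators with $\|\hat Q-Q\|=o_P(1)$. Then
\begin{equation*}
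M_n(\hat Q)\dto\sup_{0\le t\le1}\sum_{p\ge1}q_p\lambda_pG_p^2(t).
\end{equation*}
Almost surely, the series converges for all $t$ and is continuous in $t$, so the supremum may also be taken over $(0,1)$.
\end{prop}

\subsection{Comparison with Earlier Proofs}\label{ssec_comparison}

\citet{krw2026} prove Theorem~\ref{thm_main} by splitting the errors into their first $L$ principal components and a remainder. They proceed as follows:
\begin{enumerate}[(i)]
\item The first $L$ scores are coupled with Wiener processes by the Skorokhod representation (their Proposition~A.1).
\item The coupling is transferred to the weighted sums by summation by parts and the modulus of continuity of Brownian motion (their Lemma~B.1).
\item The remainder of the statistic is bounded uniformly in $n$, using a second moment estimate for its increments and the maximal inequality of \citet{moricz1976}. This step requires $h$ to be H\"older continuous and the autocovariances of the scores to be absolutely summable over all lags and components.
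\item The remainder of the limit is bounded, and the limits in $n$ and $L$ are interchanged.
\item The estimator $\hat C$ is handled by a perturbation inequality for operator square roots.
\end{enumerate}
Of these steps, we keep only the summation by parts. The estimate it yields has the constant $\TV(h)$ in every dimension, and Assumption~\ref{ass_fclt} is already a statement about the norm of $\HH$. Hence there is no need to truncate, and no remainder to control. The eigenvectors of $C$ enter only at the end, to write the limit in coordinates. Operator square roots disappear once the statistic is squared.

\begin{rem}
The tools are classical. We take the summation by parts from Lemma~B.1 of \citet{krw2026}, who attribute their argument to the univariate proof of \citet{hs2000}. Invariance principles are combined with integration by parts and continuous mapping for scalar weighted sums by, e.g., \citet{steland2007}. Continuous mapping in $\HH$ is the usual route to the limit of the unweighted CUSUM statistic, see \citet{sharipov2016}, and \citet{zhao2026} also write their ridge statistic as a quadratic form. For real-valued linear processes, \citet{nr2019} treat even weights of finite $q$-variation, $q<2$, by empirical process methods. Our contribution is the observation that the elementary tools alone give the full functional result.
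\end{rem}

\section{Conclusions}

Given the functional central limit theorem for the errors, passing to weighted sums is a deterministic matter, and bounded variation of the weight function suffices for it. Abrupt and gradual changes correspond to different choices of $h$. The fully functional, weighted and dimension-reduced tests correspond to different choices of $Q$. A single proposition yields the null limit for every combination.

\appendix

\section{Relation to the original assumptions}\label{app_ass}

Our Assumption~\ref{ass_fclt} is Assumption~2 of \citet{krw2026} together with the condition $C\ne0$ from their Assumption~1; their $C_\varepsilon$ is our $C$. We do not use the rest of their Assumption~1, that is, stationarity, moments of order greater than two, and the two summability conditions on the autocovariances. Our Assumption~\ref{ass_cov} is their Assumption~3. Our Assumption~\ref{ass_h} is their Assumption~5 without the requirements that $h$ be H\"older continuous and non-constant. Thus Theorems~\ref{thm_abrupt}, \ref{thm_main} and~\ref{thm_pca} contain the original statements. Sufficient conditions for Assumptions~\ref{ass_fclt} and~\ref{ass_cov} are collected in Appendix~A of their paper.

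The weakening is strict, both for the weights and for the errors. The weights $\indi[x>0]$ and $\indi[0<x\le1/2]$ satisfy Assumption~\ref{ass_h} and are discontinuous. For the errors, take $\varepsilon_i=\xi_i+(-1)^iRv$, where the $\xi_i$ are i.i.d.\ centered Gaussian with covariance operator $C\neq0$, $R$ is an independent symmetric sign, and $v\in\HH\setminus\{0\}$. The partial sums of this stationary sequence differ from those of the $\xi_i$ by at most $\|v\|$, so Assumption~\ref{ass_fclt} holds. However, the autocovariances $\E[\varepsilon_0\otimes\varepsilon_r]=(-1)^r\,v\otimes v$, $r\ne0$, are not summable.

\section{Proofs}\label{app_proofs}

We use two textbook facts. First, for continuous $\varphi:[a,b]\to\HH$, the Riemann--Stieltjes integral $\int_a^b\varphi\,dh$ exists, and its norm is at most $\sup_y\|\varphi(y)\|$ times the variation of $h$ on $[a,b]$.

The second is the extended continuous mapping theorem \citep[Theorem~1.11.1]{vdvw1996}. Skorokhod convergence to a continuous function is uniform, so under Assumption~\ref{ass_fclt} it reads as follows. Let $\Phi_n$ be real Borel functions on $D^{\HH}[0,1]$, and let $\Phi$ be a real Borel function on the subset of continuous paths. If $\Phi_n(f_n)\to\Phi(f)$ whenever $f$ is continuous and $\|f_n-f\|_\infty=\sup_t\|f_n(t)-f(t)\|\to0$, then $\Phi_n(W_n)\dto\Phi(W)$.

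\subsection{Proof of Proposition~\ref{prop_Q}}

For $f\in D^{\HH}[0,1]$, set
\begin{equation*}
f^\circ(s)=sf(1)-f(s)\quad\text{for }0\le s\le1,\qquad f^\circ(s)=0\quad\text{for }s>1.
\end{equation*}
If $f$ is continuous, then $f^\circ$ is uniformly continuous on $[0,\infty)$, because $f^\circ(1)=0$. With $a_j=h\big(\frac{j+1}n\big)-h\big(\frac jn\big)$, define
\begin{equation*}
\Gamma_nf(k)=\sum_{j=0}^{n-1}a_j\,f^\circ\Big(\frac{k+j}n\Big)
\qquad\text{and, for continuous }f,\qquad
\Gamma f(t)=\int_0^1f^\circ(t+y)\,dh(y).
\end{equation*}
Both have norm at most $2\TV(h)\|f\|_\infty$, and $\Gamma f$ is continuous on $[0,1]$.

\begin{lemma}\label{lem}
Let Assumption~\ref{ass_h} hold and let $1\le k<n$.
\begin{enumerate}[(a)]
\item Under $H_0$, we have $U_n(k)=\Gamma_nW_n(k)$.
\item Let $f,g\in D^{\HH}[0,1]$ with $f$ continuous, and let $\omega$ be the modulus of continuity of $f^\circ$. For all $t\in[0,1]$ with $|t-k/n|\le1/n$,
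\begin{equation*}
\|\Gamma_ng(k)-\Gamma f(t)\|\le\TV(h)\,\big(2\|g-f\|_\infty+\omega(2/n)\big).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $h$ vanishes on $[-1,0]$, telescoping gives $h\big(\frac{i-k}n\big)=\sum_{j=0}^{n-1}a_j\indi[k+j<i]$ for $1\le i\le n$. Under $H_0$, we also have $X_i-\bar X_n=\varepsilon_i-\bar\varepsilon_n$. Therefore
\begin{equation*}
U_n(k)=\sum_{j=0}^{n-1}a_j\,\frac1{\sqrt n}\sum_{k+j<i\le n}(\varepsilon_i-\bar\varepsilon_n)=\sum_{j=0}^{n-1}a_j\,W_n^\circ\Big(\frac{k+j}n\Big).
\end{equation*}
(b) We have
\begin{equation*}
\Gamma_ng(k)-\Gamma f(t)=\sum_{j=0}^{n-1}\int_{j/n}^{(j+1)/n}\Big[g^\circ\Big(\frac{k+j}n\Big)-f^\circ(t+y)\Big]\,dh(y).
\end{equation*}
The two arguments in the bracket differ by at most $2/n$, so the bracket has norm at most $2\|g-f\|_\infty+\omega(2/n)$. The variations of $h$ on the $n$ intervals add up to $\TV(h)$.
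\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_Q}]
\emph{Step 1: Convergence for fixed $Q$.} Put
\begin{equation*}
\Phi_n(f)=\max_{1\le k<n}\langle Q\,\Gamma_nf(k),\Gamma_nf(k)\rangle,\qquad
\Phi(f)=\sup_{0\le t\le1}\langle Q\,\Gamma f(t),\Gamma f(t)\rangle.
\end{equation*}
These maps are Borel, as $\Phi_n$ is a continuous function of finitely many values of $f$ and $\Phi$ is continuous. Let $f$ be continuous and $\|f_n-f\|_\infty\to0$. By Lemma~\ref{lem}(b), $\Gamma_nf_n(k)-\Gamma f(t)\to0$ uniformly over the pairs $(k,t)$ with $|t-k/n|\le1/n$. Every $k\in\{1,\ldots,n-1\}$ and every $t\in[0,1]$ occurs in such a pair, and $x\mapsto\langle Qx,x\rangle$ is uniformly continuous on bounded sets. Hence $\Phi_n(f_n)\to\Phi(f)$. By Lemma~\ref{lem}(a) and the extended continuous mapping theorem,
\begin{equation*}
M_n(Q)=\Phi_n(W_n)\dto\Phi(W).
\end{equation*}

\emph{Step 2: Replacing $Q$ by $\hat Q$.} Step~1, applied to $\Id$, shows that $M_n(\Id)=O_P(1)$. Thus
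\begin{equation*}
|M_n(\hat Q)-M_n(Q)|\le\|\hat Q-Q\|\,M_n(\Id)=o_P(1),
\end{equation*}
and $M_n(\hat Q)\dto\Phi(W)$ by Slutsky's lemma.

\emph{Step 3: The limit in coordinates.} The processes $\beta_p(s)=\langle W^\circ(1-s),v_p\rangle$, $s\in[0,1]$, are continuous, centered and jointly Gaussian. By \eqref{eq_bm},
\begin{equation*}
\E\beta_p(s)\beta_r(t)=\lambda_p\,\indi[p=r]\,(s\wedge t-st).
\end{equation*}
So $(\beta_p)_{p\ge1}$ has the same law as $(\sqrt{\lambda_p}B_p)_{p\ge1}$. Since $W^\circ(t+y)=0$ for $y\ge1-t$, Parseval's identity gives, for every path and all $t\in[0,1]$,
\begin{equation*}
\langle Q\,\Gamma W(t),\Gamma W(t)\rangle=\sum_{p\ge1}q_p\langle\Gamma W(t),v_p\rangle^2=\sum_{p\ge1}q_p\Big(\int_0^{1-t}\beta_p(1-t-y)\,dh(y)\Big)^2.
\end{equation*}
The left-hand side is continuous in $t$ and has supremum $\Phi(W)$. Replacing $\beta_p$ by $\sqrt{\lambda_p}B_p$ turns the right-hand side into $\sum_{p\ge1}q_p\lambda_pG_p^2(t)$, which proves the proposition.
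\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For (a), apply Proposition~\ref{prop_Q} with $\hat Q=Q=\Id$ and take square roots.

For (b), let $A=C+\lambda_1\Id$, $\hat A=\hat C+\hat\lambda_1\Id$ and $\delta=\|\hat C-C\|$. Both $\hat\lambda_1$ and $\lambda_1$ are suprema of the corresponding quadratic forms over the unit sphere, so $|\hat\lambda_1-\lambda_1|\le\delta$ and $\|\hat A-A\|\le2\delta$. Moreover, $A\ge\lambda_1\Id$ and $\lambda_1>0$. On the event $\{\delta\le\lambda_1/4\}$, whose probability tends to one, we thus have $\hat A\ge(\lambda_1/2)\Id$, and consequently
\begin{equation*}
T^2_{n,\mathrm{WF}}(h;\hat C)=M_n(\hat A^{-1}),\qquad
\|\hat A^{-1}-A^{-1}\|=\|\hat A^{-1}(A-\hat A)A^{-1}\|\le\frac{4\delta}{\lambda_1^2}.
\end{equation*}
Apply Proposition~\ref{prop_Q} with $Q=A^{-1}$, so that $q_p=(\lambda_1+\lambda_p)^{-1}$, and with $\hat Q=\hat A^{-1}$ on this event and $\hat Q=Q$ otherwise.
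\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_abrupt}]
Take $h(x)=\indi[x>0]$ in Theorem~\ref{thm_main}(b). Then $U_n(k)=-n^{-1/2}\sum_{i=1}^k(X_i-\bar X_n)$ and $G_p(t)=B_p(1-t)$. Replacing $t$ by $1-t$ does not change the supremum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pca}]
With probability tending to one, $\hat\lambda_1,\ldots,\hat\lambda_d>0$, and then $T^2_{n,\mathrm{PC}}(h;\hat C)=M_n(\hat Q)$ for $\hat Q=\sum_{p=1}^d\hat\lambda_p^{-1}\hat v_p\otimes\hat v_p$. As $\|\hat v_p\otimes\hat v_p-v_p\otimes v_p\|\le2\|\hat v_p-s_pv_p\|=o_P(1)$, Proposition~\ref{prop_Q} applies with $Q=\sum_{p=1}^d\lambda_p^{-1}v_p\otimes v_p$, for which $q_p\lambda_p=\indi[p\le d]$.
\end{proof}

\end{document}
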